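\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\hpi}{\widehat\pi}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\title[Completed representation ring spectra]{The exact range of the comparison theorem for completed representation ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
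Lawson proved that, for a finitely generated nilpotent group $G$, the representation ring of the pro-$p$ completion of $G$ and the deformation representation ring $R[G]$ have the same derived completion at $\F_p$. We determine all finitely generated groups for which this holds at every prime and for every subgroup of finite index. They are the groups with pronilpotent profinite completion, together with one further family modelled on the infinite dihedral group $D_\infty$. Among linear groups, they are exactly the subgroups of products of a finitely generated nilpotent group with $D_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Derived completion, as developed by Bousfield \cite{Bou} and Carlsson \cite{Ca08}, can produce higher homotopy groups from an ordinary commutative ring. Representation rings of profinite groups are the motivating examples. The completion of $R(\Z_p)$ at $\F_p$ has the $p$--adic homology of a circle as its homotopy, and this circle is the space of characters of the discrete group $\Z$.

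Lawson \cite{La06} put this observation in a general setting. For a finitely generated group $G$, let
\[
\Rep(G)=\coprod_n \Hom(G,U(n))/U(n).
\]
This is a topological semiring, and its group completion is the \emph{deformation representation ring} $R[G]$. Write $\widehat G$ for the profinite completion of $G$, write $G_p$ for the pro-$p$ completion, and write $R(-)$ for the ordinary complex representation ring of a profinite group. Restriction gives a map of ring spectra
\begin{equation}\label{eq:main}
R(G_p)\longrightarrow R[G].
\end{equation}
We say that $G$ \emph{has property $(C_p)$} if this map induces an equivalence of derived completions at $\F_p$, each ring being completed over itself.

The main theorem of \cite{La06} says that finitely generated nilpotent groups have $(C_p)$ for all $p$. Carlsson \cite[Section~1]{Ca11} took it as evidence that deformations might model the completed representation theory of non-abelian profinite groups more widely. The deformation theory has since been studied for free groups \cite{La09}, surface groups \cite{Ra08} and crystallographic groups \cite{Ra14}. For finite $G$, Atiyah's calculation of $K^0(BG)$ \cite{At} shows that $(C_p)$ amounts to the existence of a normal $p$--complement; see Quillen \cite{Qu} for related criteria.

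Subgroups of nilpotent groups are nilpotent, so Lawson's theorem gives $(C_p)$ at all primes for all subgroups of finite index. Our main result determines how far this statement extends.

\begin{thm}\label{thm:main}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every subgroup of finite index in $G$ has $(C_p)$ for every prime $p$.
\item[(b)] There is a homomorphism $\phi\colon G\to D_\infty$ such that the induced map
\[
\widehat G\longrightarrow \Bigl(\prod_p G_p\Bigr)\times \widehat{D}_\infty
\]
is injective.
\end{enumerate}
\end{thm}

With $\phi$ trivial, (b) says that every finite quotient of $G$ is nilpotent. This covers all finitely generated Engel groups, for example. With $\phi$ nontrivial, we obtain groups such as $D_\infty$ and the fundamental group of the Klein bottle, which have non-nilpotent finite quotients. For linear groups the answer can be stated without completions.

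\begin{cor}\label{cor:linear}
A finitely generated linear group satisfies \textup{(a)} if and only if it embeds in $N\times D_\infty$ for some finitely generated nilpotent group $N$.
\end{cor}

The reference to subgroups cannot be removed from Theorem~\ref{thm:main}; see Example~\ref{ex:product}. We do not obtain a classification at one fixed prime, although some of our obstructions apply there. For instance, Proposition~\ref{prop:section} shows that for each $p\geq5$, every non-abelian free group and every surface group of genus at least two has a subgroup of finite index without $(C_p)$.

The main work is to prove that (a) implies (b). The difficulty is that $R[G]$ is unknown for a general $G$. Section~\ref{sec:completions} shows that completion commutes with taking invariants under a group of order prime to $p$. In Section~\ref{sec:descent} we use this to eliminate $R[G]$ altogether: condition (a) forces
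\[
R(P/[P,Q])\longrightarrow R(P)^Q
\]
to be an equivalence after completion, for many pro-$p$ groups $P$ with an action of a $p'$--group $Q$. Section~\ref{sec:obstructions} finds obstructions to this. Two lie in $\Tor_1$, and a third lies in $\Tor_2$ and comes from the different ways of inducing a Heisenberg representation. In Section~\ref{sec:necessity} these obstructions show that $G$ acts on the rational homology of its normal subgroups of finite index through at most one reflection, and then that (b) holds. Section~\ref{sec:sufficiency} proves the converse. It uses Lawson's method, with an additional argument for the dihedral family.

Subgroups of profinite groups are always closed. We freely use Sylow theory, the Schur--Zassenhaus theorem and the lifting of fixed points under coprime actions, all in their profinite forms; see \cite{RZ} for background.

\section{Completions of ring spectra}\label{sec:completions}

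Fix a prime $p$ and put $k=\F_p$. We identify rings and modules with their Eilenberg--MacLane spectra, and all smash products are derived. An \emph{augmented ring} is a connective commutative $\Z$--algebra spectrum $A$ with a map to $k$. Let $\m_A$ be the kernel of $\pi_0A\to k$. Representation rings are augmented by dimension.

Let $J$ be the fiber of $A\to k$, and let $A_n$ be the cofiber of the map from the $n$--fold smash power of $J$ over $A$ to $A$. The $A_n$ are the partial totalizations of the cobar complex $\{k\wedge_A\cdots\wedge_Ak\}$, and they are connective $A$--algebras. The tower $\{A_n\}$ is the derived completion of $A$. We write $\hpi_iA$ for the pro-group $\{\pi_iA_n\}$, and call a map of towers a \emph{pro-isomorphism} if it is an isomorphism on each pro-homotopy group.

We need three standard facts about an $A$--module $M$.
\begin{enumerate}
\item[(F1)] The ideal $\m_A^n$ kills $\pi_*(M\wedge_AA_n)$, since $A_n$ is an $n$--step extension of $k$--modules.
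\item[(F2)] If $M$ is bounded below and each $\pi_iM$ is killed by a power of $\m_A$, then $M\to\{M\wedge_AA_n\}$ is a pro-isomorphism. For a $k$--module this holds because $M\wedge_AJ\to M$ is null. The general case follows from the Postnikov tower.
\item[(F3)] If $S\to A$ is a map of augmented rings and $k\wedge_SM\simeq0$, then $k\wedge_AM\simeq0$. Indeed, the latter is a base change of the former along $k\wedge_SA\to k$.
\end{enumerate}

\begin{lem}\label{lem:tor}
For a map $A\to A'$ of augmented rings, the following are equivalent.
\begin{enumerate}
\item The map $\hpi_*A\to\hpi_*A'$ is an isomorphism.
\item The map $k\wedge_Ak\to k\wedge_{A'}k$ is an equivalence.
\item Each map $A_n\to A'_n$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The terms of the cobar complex are smash powers of $k\wedge_Ak$ over $k$. Thus (2) implies (3), and clearly (3) implies (1).

Assume (1). Suppose $\{F_n\}$ is a uniformly bounded below tower of modules over a tower $\{B_n\}$ of augmented rings. If its homotopy is pro-zero, then so is that of $\{F_n\wedge_{B_n}k\}$, by the K\"unneth spectral sequence. Taking $B_n=A$ and using (F2), we see that both maps
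\[
k\to\{k\wedge_AA_n\}\to\{k\wedge_AA'_n\}
\]
are pro-isomorphisms. So is the retraction $\{k\wedge_AA'_n\}\to k$. Taking $B_n=A'_n$, we conclude that $k\wedge_Ak\to\{k\wedge_{A'_n}k\}$ is a pro-isomorphism. The same applies to the identity map of $A'$, and (2) follows.
\end{proof}

\begin{defn}
A map satisfying these conditions is a \emph{$p$--equivalence}.
\end{defn}

Thus $(C_p)$ says that \eqref{eq:main} is a $p$--equivalence. The $p$--equivalences satisfy two-out-of-three. By (2), they are closed under filtered colimits and under smash products over $\Z$. A map with $k\wedge_AA'\simeq k$ is a $p$--equivalence; an example is a localization at elements outside $\m_A$. In particular we may, and do, localize all rings at $p$.

The next lemma is a form of the usual independence of completion from the base ring; compare \cite{Ca08}.

\begin{lem}\label{lem:base}
Let $S\to A$ be a map of augmented rings with $\m_A^r\subset\m_S\,\pi_0A$ for some $r$. Then there is a natural isomorphism $\hpi_*A\cong\{\pi_*(A\wedge_SS_n)\}$.
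\end{lem}

\begin{proof}
By (F1), the homotopy of $A\wedge_SS_n$ is killed by $\m_A^{rn}$, and that of $A_m$ is killed by $\m_S^m$. By (F2), both towers map by pro-isomorphisms to the double system $\{A_m\wedge_SS_n\}$.
\end{proof}

\begin{lem}\label{lem:inv}
Let a finite group $Q$ of order prime to $p$ act on an augmented ring $A$, and let $A^Q$ be the homotopy fixed point ring. Then
\[
\m_A^{|Q|}\subset\m_{A^Q}\,\pi_0A\qquad\text{and}\qquad\hpi_*(A^Q)\cong(\hpi_*A)^Q .
\]
In particular, an equivariant $p$--equivalence induces a $p$--equivalence on fixed points.
\end{lem}

\begin{proof}
Since $|Q|$ is invertible, $\pi_*(A^Q)=(\pi_*A)^Q$. For the inclusion we use Benson's form of the argument of Fleischmann and Fogarty \cite{Fl,Fo}. Take elements $x_s\in\m_A$ indexed by $s\in Q$. For each $u\in Q$ we have $\prod_s(x_s-us\cdot x_s)=0$. Sum over $u$ and expand. One term is $|Q|\prod_sx_s$, and each of the others is a multiple of an invariant element of $\m_A$.

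Put $S=A^Q$. The averaging idempotent splits $S$ off the $S$--module $A$, so $\pi_*S_n=\pi_*(A\wedge_SS_n)^Q$. Now apply Lemma~\ref{lem:base}.
\end{proof}

We also need the abelian calculation of \cite{La06,Ca11}, with its naturality.

\begin{lem}\label{lem:abelian}
If $P\cong\Z_p^d$ and $L=\Hom(P,\Z_p)$, then $\hpi_iR(P)\cong\{\Lambda^i(L/p^n)\}$, naturally in $P$.
\end{lem}

\begin{proof}
We have $R(P)=\Z[D]$ with $D=L[1/p]/L$. The connecting map $D\to BL$ has homotopy quotient $B(L[1/p])$, which is acyclic mod $p$. Hence $k\wedge_{\Z[D]}\Z[BL]\simeq k$, and $\Z[D]\to\Z[BL]$ is a $p$--equivalence. Lemma~\ref{lem:base} applies to $\Z\to\Z[BL]$ and gives $\hpi_i\cong\{H_i(BL;\Z/p^n)\}$.
\end{proof}

\section{Passage to subgroups}\label{sec:descent}

As a model for $R[G]$ we take the levelwise group completion of the singular complex of $\Rep(G)$; see \cite[Appendix~Q]{FM}. It is a simplicial commutative ring. For subgroups of finite index, restriction, induction and conjugation are continuous and satisfy their usual identities strictly.

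\begin{defn}
Let a finite group $Q$ of order prime to $p$ act on a pro-$p$ group $P$, and put $P_Q=P/[P,Q]$. The pair $(P,Q)$ is \emph{admissible} if $R(P_Q)\to R(P)^Q$ is a $p$--equivalence. It is \emph{hereditarily admissible} if $(P',Q)$ is admissible for every $Q$--stable subgroup $P'$ of $P$.
\end{defn}

Suppose that $N$ is normal in a finitely generated group $H$, and that $Q=H/N$ is finite of order prime to $p$. The induced extension of $Q$ by $N_p$ splits. We let $Q$ act on $N_p$ through a splitting, so that $H_p=(N_p)_Q$.

\begin{prop}\label{prop:descent}\
\begin{enumerate}
\item Suppose $N$ has $(C_p)$. Then $H$ has $(C_p)$ if and only if $(N_p,Q)$ is admissible.
\item Suppose all subgroups of finite index in $G$ have $(C_p)$. Let $P$ be a pro-$p$ subgroup of $\widehat G$, and let $S$ be a pro-$p'$ subgroup which normalizes $P$ and acts on it through a finite quotient $Q$. Then $(P,Q)$ is hereditarily admissible.
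\end{enumerate}
\end{prop}

\begin{proof}
(1) The element $e=[\mathbb CQ]/|Q|$ of $\pi_0R[H]$ is an idempotent outside $\m$. We have $\Res\Ind=\sum_{s\in Q}s$ and $\Ind\Res=|Q|e$. So restriction identifies $R[H][e^{-1}]$ with $R[N]^Q$, and $R[H]\to R[N]^Q$ is a $p$--equivalence. By Lemma~\ref{lem:inv}, so is $R(N_p)^Q\to R[N]^Q$. Apply two-out-of-three to the two factorizations of $R(H_p)\to R[N]^Q$.

(2) The hypothesis passes to stable subgroups of $P$, so it suffices to prove admissibility. For an open normal subgroup $U$ of $\widehat G$, let $N$ and $H$ be the preimages in $G$ of $PU$ and $PSU$. By (1), $R(H_p)\to R(N_p)^S$ is a $p$--equivalence. Every representation of a subgroup of $\widehat G$ factors through its image in some $\widehat G/U$. The colimit of these maps over $U$ is therefore $R(P_Q)\to R(P)^Q$.
\end{proof}

\section{Representation rings of pro-$p$ groups}\label{sec:obstructions}

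In this section $(P,Q)$ is an admissible pair and $A=R(P)^Q$. Let $I$ be the kernel of the dimension map $A\to\Z_{(p)}$, and let $I_0\subset I$ be the image of the corresponding ideal of $R(P_Q)$. Surjectivity on $\Tor_1(k,k)=\m/\m^2$ gives
\begin{equation}\label{eq:tor1}
I=I_0+I^2+pI.
\end{equation}
This has the following consequence.
\begin{enumerate}
\item[(N)] If a ring map from $A$ to a $k$--algebra kills $I_0$ and sends $I$ into a nilpotent ideal, then it kills $I$.
\end{enumerate}

By a \emph{character} we mean a one-dimensional representation, and $L^*$ is the group of characters of $L$. An irreducible representation $\rho$ of a pro-$p$ group which is not a character is induced from a normal subgroup of index $p$. So $p$ divides $\dim\rho$, and $\rho\chi\cong\rho$ for some character $\chi$ of order $p$. It follows that:
\begin{enumerate}
\item[(O)] For every representation $\sigma$, the characters occurring in $\rho\sigma$, counted with multiplicity, form a union of cosets of $\langle\chi\rangle$.
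\end{enumerate}

\subsection{Rigid elements}

\begin{defn}
An element $g\in P$ is \emph{rigid} if it has finite order in $L^{\ab}$ for every open subgroup $L$ containing $g$.
\end{defn}

\begin{prop}\label{prop:rigid}
The only rigid element of $P$ lying in $[P,Q]$ is the identity.
\end{prop}

\begin{proof}
Let $g\in[P,Q]$ be rigid, and let $C$ be the subgroup it generates. For an open subgroup $L\supset C$, define an additive map $R(L)\to k[C^*]$. It sends a character $\theta$ to $[\theta^p|_C]$, and all other irreducible representations to zero. By (O) it is a map of augmented rings. Let $f_L$ be its composite with restriction $A\to R(L)$.

Since $g$ is rigid, $f_L$ takes values in the group algebra of a finite $p$--group, whose augmentation ideal is nilpotent. Representations of $P_Q$ are trivial on $C$, so $f_L$ kills $I_0$. By (N), $f_L(I)=0$.

Given $x\in I$, take $L=CU$, where $U$ is an open normal subgroup acting trivially in all constituents of $x$. Then $x|_L=\sum m_\theta\theta$ is a combination of characters. Evaluate at $g$, in the valuation ring $\Z_{(p)}[\mu_{p^\infty}]$, and normalize the valuation by $v(p)=1$. The equation $f_L(x)=0$ gives
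\[
x(g)^p\equiv\sum m_\theta\,\theta(g)^p\equiv0\pmod p .
\]
Hence $v_0=\inf_{x\in I}v(x(g))$ is at least $1/p$. On the other hand, $I_0$ vanishes at $g$, so \eqref{eq:tor1} gives $v_0\geq\min(2v_0,v_0+1)$. Thus $v_0=\infty$.

It follows that $g$ acts trivially in every $Q$--invariant representation of $P$. Every representation is a summand of one of these, so $g=1$.
\end{proof}

\subsection{Torsion in the abelianization}

For the rest of this section, $Q=\langle t\rangle$ has prime order $q$, and
\begin{equation}\label{eq:large}
p\equiv1\pmod q,\qquad p>q+1.
\end{equation}
Every abelian pro-$p$ group with a $Q$--action is then a sum of eigenspaces, indexed by $\mu_q\subset\Z_p^\times$.

\begin{prop}\label{prop:torsion}
If $P$ is finitely generated, then $t$ acts trivially on the torsion subgroup of $P^{\ab}$.
\end{prop}

\begin{proof}
Otherwise $P^{\ab}$ has a stable subgroup $C$ of order $p$ on which $t$ acts nontrivially. Write $k[C^*]=k[y]/(y^p)$, where $y$ is an eigenvector for $t$. Define
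\[
f\colon R(P)\to k[C^*]/(y^{p-1})
\]
by sending a character to its restriction to $C$, and all other irreducible representations to zero. In characteristic $p$ we have $\sum_{i<p}\chi^i=(\chi-1)^{p-1}$, so (O) shows that $f$ is a map of augmented rings.

The map $f$ is equivariant and surjective, and hence surjective on invariants. Therefore $f(I)$ contains $y^q$, which is nonzero by \eqref{eq:large}. But $C\subset[P^{\ab},Q]$, so $f$ kills $I_0$. This contradicts (N).
\end{proof}

\subsection{The Heisenberg relation}

An element $x\in P$ is an \emph{eigenvector} with eigenvalue $\lambda\in\mu_q$ if $t(x)=x^\lambda$.

The next proof uses a variant of the ring of monomial representations \cite{Bol}. The relation in it is one of those isolated by Langlands and Deligne in their work on local constants \cite[Section~1]{De}. We show that it gives a nonzero class in $\Tor_2$.

\begin{prop}\label{prop:heis}
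Let $(P,Q)$ be hereditarily admissible. If $x_1,x_2$ are eigenvectors whose eigenvalues satisfy $\lambda_1\lambda_2\neq1$, then $x_1$ and $x_2$ commute.
\end{prop}

\begin{proof}
We may assume that $P$ is generated by $x_1$ and $x_2$. Suppose that it is not abelian. Let $F$ be its Frattini subgroup, so that $P/F\cong(\Z/p)^2$, and put $M_i=\langle x_i,F\rangle$. These subgroups are $Q$--stable.

\smallskip
\emph{Step 1: the relation.} Use bars for images in $\bar P=P/[P,F]$. The subgroup $\bar F$ is central, and each $\bar M_i$ is abelian. The derived subgroup of $\bar P$ is generated by $z=[x_1,x_2]$, and $z^p=1$ there. Moreover $z\neq1$ in $\bar P$. Indeed, $[P,F]\subset[P,[P,P]][P,P]^p$, and the latter is a proper subgroup of $[P,P]$. Finally, $z\in\bar F$ has eigenvalue $\lambda=\lambda_1\lambda_2\neq1$.

Choose a character $\omega$ of $\bar F$ with $\zeta=\omega(z)\neq1$ which is trivial on all eigenspaces except that of $\lambda$. Extend it to characters $\psi_i$ of $\bar M_i$ with the same property. By Proposition~\ref{prop:torsion} for $M_i$, the $\lambda$--eigenspace of $M_i^{\ab}$ is a free $\Z_p$--module. Consequently
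\begin{equation}\label{eq:div}
\psi_i\text{ is a $p^n$-th power in $M_i^*$ for every $n$.}
\end{equation}
For $j$ prime to $p$, the trace of $\Ind_{M_i}^P\psi_i^j$ is $p\omega^j$ on $F$ and zero elsewhere. Hence
\begin{equation}\label{eq:rel}
\Ind_{M_1}^P\psi_1^j\cong\Ind_{M_2}^P\psi_2^j.
\end{equation}
Put $\Omega=\{\zeta^\mu:\mu\in\mu_q\}$. Since $q<p-1$, we can fix $j$ prime to $p$ with $\zeta^j\notin\Omega$.

\smallskip
\emph{Step 2: a ring in which the relation fails.} Consider $P$--equivariant vector bundles on finite $P/F$--sets whose fibers over fixed points are sums of characters. Let $B$ be their Grothendieck group, with relations for both disjoint union and direct sum, localized at $p$. It is a commutative ring under external tensor product, and $Q$ acts on it. Additively,
\[
B=\Z_{(p)}[P^*]\oplus\bigoplus_{F\subset U\subsetneq P}R(U)_P ,
\]
where the subscript denotes coinvariants under conjugation. Writing $[U,u]$ for an element of the summand indexed by $U$, we have
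\[
[U,u]\,[U',u']=\sum_{g\in P/UU'}[\,U\cap U',\ u\cdot{}^gu'\,],
\]
with restrictions understood. The map $\partial[U,u]=\Ind_U^Pu$ is a surjective ring map $B\to R(P)$. We augment $B$ through $\partial$, and put $K=\ker\partial$. By \eqref{eq:rel}, $K$ contains
\[
\kappa=[M_1,\psi_1-\psi_1^j]-[M_2,\psi_2-\psi_2^j].
\]

\smallskip
\emph{Step 3: a functional on $K/\m_BK$.} Let $\Theta$ be the set of characters $\theta$ of $\bar M_1$ with $\theta(z)\in\Omega$. It is stable under $t$, under conjugation by $P$, and under multiplication by $P^*$. So there is a $Q$--invariant additive map $c\colon B\to k$ given by
\[
c[M_1,u]=\sum_{\theta\in\Theta}\langle u,\theta\rangle
\]
and by zero on the other summands. It satisfies $c(\kappa)=1$. Also $c[M_1,u]=0$ whenever $u$ is induced from $F$. This is because $(M_1/F)^*$ has order $p$, fixes such a $u$, and acts freely on $\Theta$.

We claim that $c(\m_BK)=0$. The ideal $\m_B$ is spanned by $p$, the elements $[P,\theta]-1$, and the elements $[U,u]$ with $U\neq P$. Let $a=\sum_U[U,a_U]$ lie in $K$. Stability of $\Theta$ gives $c([P,\theta]a)=c(a)$. For $U\neq P$, the product $[U,u]a$ has no $M_1$--component unless $U=M_1$. In that case the component is $[M_1,ub]$, where
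\[
b=a_P|_{M_1}+\sum_{g\in P/M_1}{}^ga_{M_1}.
\]
By the Mackey formula, $b$ differs from $(\partial a)|_{M_1}=0$ by an element induced from $F$. Thus $ub$ is induced from $F$, which proves the claim.

\smallskip
\emph{Step 4: $\kappa$ lies in every power of $\m_B$.} Let $M$ be $M_1$ or $M_2$, and let $B'\subset B$ be the subring spanned by the summands of $P$ and $M$. It acts on $R(M)$ through $\partial$ and restriction, and the map $u\mapsto[M,u]$ is $B'$--linear. Let $\mathfrak n$ be the ideal of $R(M)$ generated by the image of $\m_{B'}$.

Any $\xi\in M^*$ is a root of $\prod_{g\in P/M}(X-{}^g\xi)$. The group $P/M$ acts freely on its proper nonempty subsets. So the coefficients of $X,\dots,X^{p-1}$ have the form $\sum_g{}^gu$, and lie in $\mathfrak n$. The character $\prod_g{}^g\xi$ is $P$--invariant, so it extends to $P$ and is congruent to $1$ modulo $\mathfrak n$. Hence $\xi^p\equiv1\pmod{\mathfrak n}$.

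As $p\in\mathfrak n$, induction gives $\xi^{p^n}\equiv1\pmod{\mathfrak n^n}$. Together with \eqref{eq:div}, this shows that $\kappa\in\m_B^n$ for all $n$.

\smallskip
\emph{Step 5: invariants.} The map $B^Q\to A$ is surjective with kernel $K^Q$. Put $\m=\m_{B^Q}$ and $\kappa'=\sum_{s\in Q}s\kappa\in K^Q$. By Step~4 and Lemma~\ref{lem:inv}, $\kappa\in\m^2B$, and so $\kappa'\in\m^2$. Since $c(\kappa')=q\neq0$, Step~3 shows that $\kappa'\notin\m K^Q$. The change-of-rings spectral sequence gives an exact sequence
\[
\Tor_2^{B^Q}(k,k)\to\Tor_2^A(k,k)\to K^Q/\m K^Q\to\m/\m^2 .
\]
The last map is not injective, so the first is not surjective.

However, some $\lambda_i\neq1$, so $P_Q$ is procyclic. Thus $R(P_Q)$ is spanned by characters, and the map $R(P_Q)\to A$ factors through $B^Q$. Admissibility then makes the first map surjective, a contradiction.
\end{proof}

\subsection{The case of inverse eigenvalues}

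\begin{prop}\label{prop:inverse}
Let $(P,Q)$ be hereditarily admissible. If $x_1,x_2$ are eigenvectors with eigenvalues $\lambda\neq1$ and $\lambda^{-1}$, then they generate a procyclic group.
\end{prop}

\begin{proof}
We may assume that $x_1$ and $x_2$ generate $P$, so that $P=[P,Q]$. By Proposition~\ref{prop:heis}, every fixed element of $P$ commutes with both generators, and is therefore central.

Let $\gamma_i$ be the lower central series of $P$. The quotient $\gamma_2/\gamma_3$ is generated by $z=[x_1,x_2]$, and $t$ acts on it by $\lambda\lambda^{-1}=1$. Fixed points lift, so $\gamma_2$ is generated by $\gamma_3$ and central elements. Hence $\gamma_3=\gamma_4$, which forces $\gamma_3=1$.

An open subgroup $L$ contains $x_1^{p^n}$ and $x_2^{p^n}$ for some $n$, and then $z^{p^{2n}}\in[L,L]$. So $z$ is rigid. Elements of finite order are also rigid. By Proposition~\ref{prop:rigid}, $P$ is abelian and torsion-free.

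Suppose $P\cong\Z_p^2$. Then $t$ has determinant $1$, and Lemmas~\ref{lem:inv} and~\ref{lem:abelian} give $\hpi_2A\neq0$. But $P_Q$ is trivial, so $\hpi_2R(P_Q)=0$. This contradicts admissibility.
\end{proof}

\section{Necessity of the group-theoretic condition}\label{sec:necessity}

\subsection{The action on first homology}

\begin{prop}\label{prop:section}
Let $p,q$ be primes satisfying \eqref{eq:large}, and suppose all subgroups of finite index in $G$ have $(C_p)$. Let $H$ have finite index in $G$, and let $N$ be normal of index $q$ in $H$. Then a generator of $H/N$ cannot have two independent eigenvectors in $H_1(N;\F_p)$ with eigenvalues $\lambda\neq1$ and $\lambda^{-1}$.
\end{prop}

\begin{proof}
Suppose that two such eigenvectors exist. A Sylow pro-$p$ subgroup $P_0$ of $\widehat N$ maps onto $H_1(N;\F_p)$. By the Frattini argument, it is normalized by a pro-$q$ element $t\in\widehat H$ lifting the given generator.

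For each of the two eigenlines, Zorn's lemma gives a minimal $t$--stable subgroup of $P_0$ mapping onto that line. By Maschke's theorem and minimality, the Frattini quotient of this subgroup is the line itself. So the subgroup is generated by one element $x_i$. Since $t$ is a pro-$q$ element, it acts on $x_1$ and $x_2$ by the Teichm\"uller lifts of $\lambda$ and $\lambda^{-1}$.

Thus $t$ acts with order $q$ on $P=\langle x_1,x_2\rangle$. Propositions~\ref{prop:descent}(2) and~\ref{prop:inverse} show that $P$ is procyclic. This is impossible, because $P$ maps onto $(\Z/p)^2$.
\end{proof}

In particular, for $p\geq5$, no subgroup of finite index in such a $G$ maps onto $(\Z/p)^2\rtimes\{\pm1\}$. This gives the assertion about free groups and surface groups in the introduction.

For the rest of this section, $G$ satisfies condition (a) of Theorem~\ref{thm:main}. A \emph{reflection} is a linear involution whose $(-1)$--eigenspace is a line.

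\begin{lem}\label{lem:reflection}
For every normal subgroup $N$ of finite index in $G$, the image $W$ of $G$ in $GL(H_1(N;\Q))$ is trivial or is generated by one reflection.
\end{lem}

\begin{proof}
Let $s\in G$ have image of prime order $q$ in $W$. Put $H=\langle s,N\rangle$ and $N'=\langle s^q,N\rangle$. Then $[H:N']=q$, and $H_1(N';\Q)=H_1(N;\Q)$.

The complex eigenvalues of $s$ on this space are closed under inversion. So if $s$ is not a reflection, it has two independent eigenvectors with nontrivial, mutually inverse eigenvalues. By Dirichlet's theorem there is a prime $p$ satisfying \eqref{eq:large}. The same eigenvalues then occur in $H_1(N';\F_p)$, contrary to Proposition~\ref{prop:section}.

Thus every element of prime order in $W$ is a reflection, and $W$ is a $2$--group. The square of an element of order $4$ has a $(-1)$--eigenspace of even dimension, so $W$ has exponent at most $2$. A product of two distinct commuting reflections is not a reflection. Hence $|W|\leq2$.
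\end{proof}

For $N'\subset N$, the map $H_1(N';\Q)\to H_1(N;\Q)$ is surjective. So the kernels of the actions in Lemma~\ref{lem:reflection} decrease with $N$, and stabilize at a subgroup $G^+$ of index at most $2$. It follows that
\begin{equation}\label{eq:betti}
H_1(L;\Q)\xrightarrow{\ \cong\ }H_1(G^+;\Q)\quad\text{for every $L$ of finite index in $G^+$.}
\end{equation}

If $G^+=G$, let $\phi$ be trivial. Otherwise $G/G^+$ acts on $H_1(G^+;\Q)$ by a reflection. Then there is a surjection $G^+\to\Z$ which is negated by $G/G^+$. The quotient of $G$ by its kernel is $D_\infty$, and we let $\phi\colon G\to D_\infty$ be the quotient map.

\subsection{Proof that (a) implies (b)}

Let $N$ have finite index in $G^+$, and let $p$ be any prime. An open subgroup $L$ of $N_p$ is the closure of the image of a subgroup of finite index in $N$. By \eqref{eq:betti}, the map $L^{\ab}\otimes\Q\to N_p^{\ab}\otimes\Q=H_1(N;\Q_p)$ is an isomorphism. Therefore:
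\begin{enumerate}
\item[(R)] Every element of $N_p$ with zero image in $H_1(N;\Q_p)$ is rigid.
\end{enumerate}

We first show that every finite quotient of $G^+$ is nilpotent. In such a quotient, let $P_0$ be a $p$--subgroup and let $s$ be a $p'$--element normalizing it. Let $N$ and $H$ be the preimages of $P_0$ and $P_0\langle s\rangle$, and put $Q=H/N$. The pair $(N_p,Q)$ is admissible by Proposition~\ref{prop:descent}(1). Since $Q$ acts trivially on $H_1(N;\Q)$, all elements of $[N_p,Q]$ are rigid by (R). Proposition~\ref{prop:rigid} gives $[N_p,Q]=1$, so $s$ centralizes $P_0$.

By Frobenius' criterion, the finite quotient has a normal $p$--complement. This holds for all $p$, so the quotient is nilpotent. Hence $\widehat{G^+}=\prod_pG^+_p$, which proves (b) when $G^+=G$.

Now suppose that $Q=G/G^+$ has order $2$. The kernel of $\widehat G\to\prod_pG_p$ is the product of the kernels of the maps $G^+_p\to G_p$. This kernel is trivial for $p=2$, and is $[G^+_p,Q]$ for odd $p$.

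For odd $p$, the group $[G^+_p,Q]$ maps into the $(-1)$--eigenline of $H_1(G^+;\Q_p)$, on which $\phi$ is injective. So an element of $[G^+_p,Q]$ killed by $\phi\colon G^+_p\to\Z_p$ is rigid, by (R). It is trivial by Propositions~\ref{prop:descent}(1) and~\ref{prop:rigid}. This proves (b). \qed

\section{Sufficiency of the group-theoretic condition}\label{sec:sufficiency}

Write $C(G)$ for the cofiber of $R(\widehat G)\to R[G]$. For a space $Y$, let $\Sym(Y)$ be the free abelian topological monoid on $Y$, and let $\Z[Y]$ be its group completion. When $Y$ is a CW complex, the Dold--Thom theorem gives $\Z[Y]\simeq\Z\wedge Y_+$.

\begin{lem}\label{lem:complement}
Suppose that $\widehat G$ has a normal $p$--complement and that $k\wedge_{R(\widehat G)}C(G)\simeq0$. Then $G$ has $(C_p)$.
\end{lem}

\begin{proof}
The second hypothesis makes $R(\widehat G)\to R[G]$ a $p$--equivalence. By the first, a Sylow pro-$p$ subgroup $S$ maps isomorphically to $G_p$. So inflation from $G_p$ is a section of the restriction map $R(\widehat G)\to R(S)$.

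An element of the kernel of restriction comes from a finite quotient. It is annihilated by the permutation representation of that quotient on the cosets of the image of $S$, whose dimension is prime to $p$. Thus restriction is an isomorphism after localizing at $\m$. It is therefore a $p$--equivalence, and so is its section.
\end{proof}

The next lemma is the mechanism of Lawson's proof \cite[Section~5]{La06}.

\begin{lem}\label{lem:torus}
Let $T$ be a torus with torsion subgroup $D$. Let $Y$ be a disjoint union of orbits $T/I$ with $I$ finite, and let $Y_f$ be the union of the subsets $D/I$. Then the cofiber $C(Y)$ of $\Z[Y_f]\to\Z[Y]$ satisfies $k\wedge_{\Z[D]}C(Y)\simeq0$.
\end{lem}

\begin{proof}
The group $I$ acts freely on $T$, so $\Z[T/I]\simeq\Z[T]\wedge_{\Z[D]}\Z[D/I]$. The homotopy quotient of $T$ by $D$ is a $K(\Q^r,1)$, so $k\wedge_{\Z[D]}\Z[T]\simeq k$.
\end{proof}

\subsection{The case of a pronilpotent completion}

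We use two published results. The first is Wehrfritz's theorem \cite{We}: a finitely generated linear group whose finite quotients are all nilpotent is nilpotent.

The second is the description of the representations of a finitely generated nilpotent group $N$, due to Lubotzky--Magid \cite[Theorem~6.6]{LM} and Lawson \cite[Section~3]{La06}. Let $T$ be the identity component of $N^*$, with torsion subgroup $D$, and let $X=\Irr(N)$ be the space of irreducible unitary representations. Then:
\begin{enumerate}
\item[(S)] We have $\Rep(N)=\Sym(X)$. In each dimension, $X$ is a finite disjoint union of orbits $T/I$ with $I$ finite, and each orbit contains a representation with finite image.
\end{enumerate}
Taking determinants shows that the points with finite image in such an orbit form a single $D$--orbit. Thus $C(N)=C(X)$.

\begin{prop}\label{prop:pronil}
Let $N$ be finitely generated with $\widehat N$ pronilpotent. Then \textup{(S)} holds, $k\wedge_{\Z[D]}C(N)\simeq0$, and $N$ has $(C_p)$ for every $p$.
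\end{prop}

\begin{proof}
Fix $n$. The matrix entries of the elements of $N$ generate a finitely generated reduced ring $\mathcal O$ of functions on $\Hom(N,U(n))$. This ring embeds in a finite product of fields. By Wehrfritz's theorem, the image of $N$ in $GL_n(\mathcal O)$ is nilpotent.

So all representations of dimension at most $n$ factor through one nilpotent quotient of $N$, and (S) follows. Lemma~\ref{lem:torus} gives the second assertion. The third follows from (F3) and Lemma~\ref{lem:complement}.
\end{proof}

\subsection{Extensions of index two}

\begin{prop}\label{prop:two}
Suppose that a finitely generated group $G$ has a subgroup $N$ of index $2$ with $\widehat N$ pronilpotent. Then $G$ has $(C_2)$.
\end{prop}

\begin{proof}
Here $p=2$. Put $\Sigma=G/N=\langle\sigma\rangle$, and keep the notation $T$, $D$, $X$ for $N$. The group $\widehat G$ has a normal $2$--complement. By Lemma~\ref{lem:complement}, it suffices to show that $k\wedge_{R(\widehat G)}C(G)\simeq0$.

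Induction is $\Sigma$--invariant and $R(\widehat G)$--linear, so there is a cofiber sequence of $R(\widehat G)$--modules
\[
C(N)_{h\Sigma}\to C(G)\to\Phi .
\]
We treat the two outer terms separately.

\smallskip
\emph{The first term.} Put $M=k\wedge_{R(\widehat G)}C(N)$. It is a connective module over $k\wedge_{R(\widehat G)}R(\widehat N)$. Each $\theta\in D$ satisfies
\[
\theta^2-(\theta+{}^\sigma\theta)\,\theta+\theta\,{}^\sigma\theta=0 .
\]
The coefficients $\theta+{}^\sigma\theta$ and $\theta\,{}^\sigma\theta$ are restrictions of representations of $\widehat G$, of dimensions $2$ and $1$. Hence $\theta^2$ acts as the identity on $\pi_*M$. As $D$ is divisible, it acts trivially on the $k$--vector spaces $\pi_iM$.

The lowest nonzero homotopy group of $M$, if there were one, would therefore survive in $k\wedge_{\Z[D]}M$. But
\[
k\wedge_{\Z[D]}M\simeq k\wedge_{R(\widehat G)}\bigl(k\wedge_{\Z[D]}C(N)\bigr)\simeq0
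\]
by Proposition~\ref{prop:pronil}. So $M\simeq0$, and hence $M_{h\Sigma}\simeq0$.

\smallskip
\emph{The last term.} Let $Y=X^\Sigma$, and let $\widetilde Y$ be the space of representations of $G$ whose restriction to $N$ is irreducible. Restriction $\widetilde Y\to Y$ is a double cover. Let $T_0$ be the identity component of $G^*$, with torsion subgroup $D_0$. Restriction maps $T_0$ onto the identity component of $T^\Sigma$.

We claim that $Y$ and $\widetilde Y$ satisfy the hypothesis of Lemma~\ref{lem:torus} for $T_0$, with the representations of finite image as marked points. Suppose $\theta\rho\in Y$, where $\theta\in T$ and $\rho$ has finite image and dimension $n$. Taking determinants gives
\[
(\theta/{}^\sigma\theta)^n={}^\sigma\!\det\rho/\det\rho .
\]
So $\theta/{}^\sigma\theta$ lies in a finite subset of $D$ depending only on $\rho$. The product $\theta\,{}^\sigma\theta$ lies in the image of $T_0$. Hence $\theta^2$, and therefore $\theta$, lies in one of finitely many torsion translates of that image. This proves the claim for $Y$. It follows for $\widetilde Y$, since an extension to $G$ of a representation with finite image has finite image. Determinants also show that the stabilizers are finite.

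By Clifford theory, every irreducible representation of $G$ either lies in $\widetilde Y$ or is induced from a unique free $\Sigma$--orbit in $X$. A point of $Y$ induces to the sum of the two points above it. Thus $\Rep(G)$ is the pushout of the diagram of monoids
\[
\Sym(X/\Sigma)\longleftarrow\Sym(Y)\longrightarrow\Sym(\widetilde Y).
\]
The topologies agree, because the comparison is a continuous bijection of compact Hausdorff spaces in each dimension. The group $\Sigma$ acts smoothly on $X$, so $(X,Y)$ is a $\Sigma$--CW pair.

A pushout of abelian topological monoids along $\Sym$ of a CW inclusion group-completes to a homotopy pushout \cite[Section~2]{La09}. Also, $\Sigma$ acts freely on $X\setminus Y$. Consequently both squares in
\[
\begin{array}{ccccc}
\Z[Y]_{h\Sigma}&\longrightarrow&\Z[Y]&\longrightarrow&\Z[\widetilde Y]\\
\downarrow&&\downarrow&&\downarrow\\
R[N]_{h\Sigma}&\longrightarrow&\Z[X/\Sigma]&\longrightarrow&R[G]
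\end{array}
\]
are homotopy pushouts. The same holds for the discrete subsets of representations with finite image, and all the maps commute with $D_0$.

Therefore $\Phi$ is equivalent, as a $\Z[D_0]$--module, to the cofiber of $C(Y)_{h\Sigma}\to C(\widetilde Y)$. Lemma~\ref{lem:torus} gives $k\wedge_{\Z[D_0]}\Phi\simeq0$, and (F3) gives $k\wedge_{R(\widehat G)}\Phi\simeq0$.
\end{proof}

\subsection{Proof that (b) implies (a)}

Let $H$ have finite index in $G$. Then $\widehat H\subset\widehat G$, and the map $\widehat H\to\prod_pG_p$ factors through $\prod_pH_p$. So $H$ inherits (b), and it suffices to prove that $G$ itself has $(C_p)$.

If $\phi(G)$ is abelian, then $\widehat G$ is pronilpotent and Proposition~\ref{prop:pronil} applies. Otherwise $\phi(G)$ is infinite dihedral, and we may assume that $\phi$ is onto. Put $G^+=\phi^{-1}(\Z)$ and $Q=G/G^+$. The completion of $G^+$ embeds in $\prod_pG_p\times\widehat\Z$, so it is pronilpotent. Proposition~\ref{prop:two} now gives $(C_2)$.

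Let $p$ be odd and put $P=G^+_p$. By (b), $P$ embeds in $G_p\times\Z_p$. It maps onto both factors, and $Q$ acts trivially on the first and by $-1$ on the second. Hence $[P,Q]=1\times\Z_p$, and $P=G_p\times\Z_p$. It follows that
\[
R(P)^Q=R(G_p)\otimes R(\Z_p)^Q .
\]
Lemmas~\ref{lem:inv} and~\ref{lem:abelian} show that $\Z\to R(\Z_p)^Q$ is a $p$--equivalence. So $(P,Q)$ is admissible. By Propositions~\ref{prop:pronil} and~\ref{prop:descent}(1), $G$ has $(C_p)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Linear groups}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
A subgroup $G$ of a polycyclic group is finitely generated, and its profinite topology is the induced one \cite{Se}. If $G\subset N\times D_\infty$, then $\widehat G\subset\widehat N\times\widehat D_\infty$, and (b) holds.

Conversely, let $G$ be linear and satisfy (b). If $\phi(G)$ is abelian, then $G$ is nilpotent by Wehrfritz's theorem. Otherwise we may assume that $\phi$ is onto, and the same theorem shows that $G^+=\phi^{-1}(\Z)$ is nilpotent.

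Put $K_c=\gamma_c(G)\cap\ker\phi$. If $c$ exceeds the class of $G^+$, then $K_c$ has trivial image in $G^+_3=G_3\times\Z_3$. It therefore lies in the torsion subgroup of $G^+$, and is finite. The intersection of all the $K_c$ has trivial image in $\prod_pG_p\times\widehat D_\infty$, so it is trivial by (b) and residual finiteness. Hence $K_c=1$ for large $c$, and $G$ embeds in $G/\gamma_c(G)\times D_\infty$.
\end{proof}

\begin{exam}\label{ex:product}
Lawson's product formula \cite{La06b} and the Bott cofiber sequence \cite{La09} give $R[G\times G']\simeq R[G]\wedge_{\Z}R[G']$. So $(C_p)$ is preserved by products, and $D_\infty\times D_\infty$ has $(C_p)$ for every $p$. Its subgroup $\Z^2\rtimes\{\pm1\}$ of index $2$ fails $(C_p)$ for every odd $p$. Indeed, the pro-$p$ completion of this subgroup is trivial, while $\hpi_2\bigl(R(\Z_p^2)^{\{\pm1\}}\bigr)\neq0$ by Lemmas~\ref{lem:inv} and~\ref{lem:abelian}. Thus having $(C_p)$ for all $p$ does not by itself imply (b).
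\end{exam}

\end{document}
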